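\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

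\title[Delocalized eta invariant at infinity]{Delocalized eta invariant at infinity\\ under nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the index theorem of Chen, Liu, Wang and Yu for Dirac operators on coverings of complete spin manifolds from uniformly positive to nonnegative scalar curvature outside a compact set. Neither a spectral gap nor bounded geometry is assumed. For finite conjugacy classes no further hypothesis is needed. For arbitrary conjugacy classes the formula computes a higher index in $K_0(\ell^1G)$, and we determine exactly which nonnegative radial lower bounds on the scalar curvature guarantee it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we prove index formulas, in terms of a delocalized eta invariant at infinity, for Dirac operators that need not be invertible at infinity. Let $X$ be a connected complete spin manifold of even dimension $n$, with scalar curvature $\kappa$. Let $\wt X\to X$ be a Galois covering with countable group $G$, and let $D$ be the Dirac operator on $\wt X$. Our standing assumption is that $\kappa\ge0$ outside a compact set $Z$ with nonempty interior. We put $r=\dist(\cdot,Z)$. Bounded geometry is not assumed.

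Let $D_c$ be the restriction of $D$ to $\wt X\setminus\wt Z$, and take the Friedrichs extension of $D_c^-D_c^+$. For $g\ne e$, and $\psi\in C_c^\infty(X,[0,1])$ equal to $1$ near $Z$, set
\begin{equation}\label{eq:dirichlet}
\eta_g(\psi)=2\int_0^\infty \tr_g\big(e^{-sD_c^-D_c^+}D_c^-[D^+,\psi]\big)\,ds ,
\end{equation}
where $\tr_g$ is the delocalized trace of the conjugacy class $\cl g$. The notation $\psi\to1$ refers to any sequence of such functions with $|d\psi|\le1$ that is eventually $1$ on each compact set.

\begin{Thm}\label{thm:A}
The integral \eqref{eq:dirichlet} converges absolutely for every $g\ne e$. If $\cl g$ is finite, then $\eta_{g,\infty}(D)=\lim_{\psi\to1}\eta_g(\psi)$ exists, and
\[
\tr_g(P_0)-\tr_g(P_1)=-\tfrac12\,\eta_{g,\infty}(D).
\]
Here $P_0$ is the projection onto the extended $L^2$ solutions of $D^+u=0$ (see Subsection \ref{ss:extended}), and $P_1$ is the projection onto the $L^2$ solutions of $D^-u=0$.
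\end{Thm}

For an infinite conjugacy class the left side has to be replaced by the trace of a $K$-theory class. The next two theorems say when a lower bound on $\kappa$ provides one.

\begin{Thm}\label{thm:B}
Suppose that $\kappa\ge k(r)$ on $X\setminus Z$, where $k\colon[0,\infty)\to[0,\infty)$ is continuous and the equation
\begin{equation}\label{eq:ode}
y''+\frac{n}{4(n-1)}\,k\,y=0
\end{equation}
has no solution that is positive on all of $[0,\infty)$. Then $D$ has a canonical higher index $\ind_G(D)\in K_0(\ell^1G)$. There is an injective self-adjoint operator $B$, equal to $D$ outside a cocompact set, such that for every $g\neq e$
\begin{equation}\label{eq:main}
\tr_g(\ind_G(D))=-\tfrac12\,\eta_{g,\infty}(D),\qquad
\tfrac12\,\eta_{g,\infty}(D)=\int_0^\infty\tr_g\big(e^{-sB^2}B\,[D^+,\psi]\big)\,ds .
\end{equation}
The integral converges absolutely, and has the same value for all $\psi$ that equal $1$ on a sufficiently large compact set. Furthermore:
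\begin{enumerate}
\item $\eta_{g,\infty}(D)$ depends only on the metric, spin structure and covering near infinity. It agrees with the invariant of Theorem \ref{thm:A} when $\cl g$ is finite, and $\sum_{\cl g\ne\cl e}|\eta_{g,\infty}(D)|<\infty$.
\item For each finite dimensional unitary representation $\pi$ of $G$, the integer $\pi_*\ind_G(D)$ is the $L^2$ index of the twisted Dirac operator $D_\pi$ on $X$.
\item If $\kappa\ge h_0>0$ on $X\setminus Z$, then $\ind_G(D)$ maps to the usual higher index in $K_0(C_r^*G)$, and $\eta_{g,\infty}(D)=\lim_{\psi\to1}\eta_g(\psi)$ for every $g\ne e$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:C}
Let $n\ge4$ be even, and let $k\ge0$ be a smooth function for which \eqref{eq:ode} has a solution positive on $[0,\infty)$. Then there is a complete spin $n$-manifold $X$ with $G=\pi_1X=\Z$ and $\kappa=k(r)$ outside a compact set $Z$, such that the invariant $\eta_{g,\infty}(D)$ of Theorem \ref{thm:A} is nonzero for every odd $g$. No class in $K_0(\ell^1G)$ or $K_0(C_r^*G)$ satisfies the first equation of \eqref{eq:main}, or assertion (2) of Theorem \ref{thm:B}.
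\end{Thm}

By Kneser's oscillation criterion, Theorem \ref{thm:B} applies whenever
\[
\liminf_{r\to\infty}r^2\kappa>\frac{n-1}{n}.
\]
Theorem \ref{thm:C} applies to $k(r)=\frac{n-1}{n}(1+r)^{-2}$, so the constant is optimal and $\kappa>0$ does not suffice. Theorem \ref{thm:B} also applies if $\kappa\geq h_0$ on a single neck $\{0<r\le\ell\}$ with $\ell>\pi\sqrt{(n-1)/(nh_0)}$. The same formula holds under a Hardy inequality, which covers scalar flat asymptotically conical ends for $n\geq4$ (Proposition \ref{prop:models}). On a conical end $0$ lies in the essential spectrum of $D$. For infinite conjugacy classes under the sole assumption $\kappa\ge0$ we claim no index formula. Theorem \ref{thm:C} excludes a $K$-theoretic one, and Piazza and Schick \cite[Section 3]{PS} showed that Lott's delocalized eta invariant \cite{Lott} can diverge on a flat circle.

The higher index under uniformly positive scalar curvature at infinity goes back to Bunke \cite{Bunke}; see also Roe \cite{Roe}. Chen, Liu, Wang and Yu \cite[Theorem 1.1]{CLWY} introduced the delocalized eta invariant at infinity in that setting. They treat conjugacy classes of polynomial growth, and their integral formula assumes bounded geometry. Theorem \ref{thm:B} removes both assumptions, as well as uniform positivity. Our formula differs from theirs in two details. They use the cutoff $1-\psi$, which changes the sign; ours gives Lott's invariant on a cylinder. Also, the Friedrichs extension yields only a left inverse of $D^+$, so that \eqref{eq:dirichlet} does depend on $\psi$. Theorem \ref{thm:extended} identifies the discrepancy, and it is the reason for the limit $\psi\to1$ and for the operator $B$.

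For manifolds with boundary, growth conditions were replaced by a sufficiently large spectral gap in \cite{CWXY}. Wang, Xie and Yu \cite{WXY} constructed an index in $K_*(\ell^1G)$ when the scalar curvature of the boundary is large compared with the growth of $G$. Hochs and Wang \cite{HW} treat compact groups and warped product ends. All of these assume invertibility at infinity. Without it, the extended index for trivial $G$ is due to Carron \cite{Carron}, and the von Neumann index theorem for manifolds with boundary to Ramachandran \cite{Ram}. The constant $(n-1)/n$, with the warped products over flat manifolds that attain it, appears in work of S.~Chen \cite{Chen}. Z.~Wang and Zhu \cite{WZ} proved that a manifold of positive scalar curvature above this threshold carries another complete metric, of uniformly positive scalar curvature. Those results concern the existence of metrics, whereas ours are index formulas for the given metric.

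Our parametrix follows Hochs, Wang and Wang \cite{HWW} and \cite{CLWY}. In place of a spectral gap we use the domination of spinor heat kernels by scalar ones \cite{HSU,Gu}, together with the finiteness of a scalar Green function. The operator $B$ is obtained by adding a potential that solves a Riccati equation, as in Cecchini and Zeidler \cite{CZ}. To keep the domination at the optimal constant we combine this with a compactly supported conformal change, in the spirit of Hijazi \cite{Hijazi}.

Section \ref{sec:prelim} contains the kernel estimates. Section \ref{sec:eta} constructs the parametrix and proves Theorem \ref{thm:A}. Section \ref{sec:higher} defines the higher index and proves Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:flat}.

\section{Preliminary}\label{sec:prelim}

In this section we fix the algebras and traces, and estimate heat kernels on coverings.

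\subsection{Summable operators}

Functions on $X$ are regarded as invariant functions on $\wt X$, and all operators are $G$-invariant. For $K\subset X$ we write $\wt K$ for its preimage and $1_K$ for its characteristic function. The spinor bundle $S=S^+\oplus S^-$ has grading operator $\sigma$ and Clifford multiplication $c(\cdot)$. Its fibers along an orbit are identified by the action. Fix a Borel fundamental domain $\cF$ such that $\cF\cap\wt K$ is relatively compact for every compact $K$. The same notation is used on other manifolds.

For a bounded operator $T$ on $L^2(\wt X,S)$ put $T_\gamma=1_\cF T\gamma1_\cF$. Let $\cM$ be the Banach algebra of those $T$ with $\sum_\gamma\|T_\gamma\|<\infty$. Let $\cA$ be the ideal in which the trace norms of the $T_\gamma$ are summable. The map $T\mapsto\sum T_\gamma\gamma$ identifies $\cA$ with the $\ell^1$ algebra of $G$ with trace class coefficients. The matrix algebras over $\ell^1G$ have dense union in it, so $K_0(\cA)=K_0(\ell^1G)$. For every $g\in G$,
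\[
\tr_g(T)=\sum_{h\in\cl g}\Tr(T_h)
\]
is continuous on $\cA$, and $\tr_g(TT')=\tr_g(T'T)$ for $T\in\cA$, $T'\in\cM$.

We call a smooth kernel $T$ \emph{summable} if $\sum_\gamma\|T\|_{C^j(A\times\gamma A)}<\infty$ for all $j$ and all compact $A\subset\wt X$. Since a $C^j$ norm controls the trace norm locally, $1_KT1_K$ then lies in $\cA$ for every compact $K$. On smooth kernels in $\cA$,
\begin{equation}\label{eq:trace}
\tr_g(T)=\sum_{h\in\cl g}\int_\cF\tr T(x,hx)\,dx .
\end{equation}
We use \eqref{eq:trace} as the definition of $\tr_g$ for any smooth kernel for which it converges absolutely.

If $\cl g$ is finite, then $z_g=\sum_{h\in\cl g}h$ is central and $\tr_g(T)=\Tr_G(Tz_g)$, where $\Tr_G$ is the von Neumann trace. In this case $\tr_g$ is defined, and has the trace property, on $G$-trace class operators of arbitrary Hilbert $G$-modules.

\subsection{Heat kernels and Green operators}

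Let $Y$ be a Riemannian spin manifold, possibly incomplete, with a $G$-covering $\wt Y$. Let $V\in C_c^\infty(Y,\R)$ and put $B=D_Y+V\sigma$ on $\wt Y$. By the Lichnerowicz formula,
\[
B^2=\nabla^*\nabla+\tfrac14\kappa_Y+V^2+c(dV)\sigma .
\]
The zero order part is at least
\[
w=\tfrac14\kappa_Y+V^2-|dV|,
\]
which we assume to be bounded below. Let $H$ be the Friedrichs extension of $B^2$ on $\wt Y$, and let $L$ be that of $\Delta+w$ on $Y$, where $\Delta=d^*d$.

The Kato--Simon inequality (\cite{HSU}; for arbitrary manifolds see \cite[Chapters VII and XI]{Gu}) states that the kernel $E_s$ of $e^{-sH}$ is bounded in norm by the heat kernel of $\Delta+w$ on $\wt Y$. Brownian paths on $Y$ lift to $\wt Y$, so the Feynman--Kac formula gives
\begin{equation}\label{eq:dom}
\sum_{\gamma\in G}|E_s(x,\gamma y)|\le e^{-sL}(x,y).
\end{equation}
By the covariant Feynman--Kac formula \cite{Gu2} and the same lifting, twisting by a finite dimensional unitary representation $\pi$ produces the heat kernel $\sum_\gamma E_s(x,\gamma y)\otimes\pi(\gamma)$ on $Y$.

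We say that $(Y,V)$ is \emph{subcritical} if for every compact $K\subset Y$ there is a constant $c_K$ with
\begin{equation}\label{eq:sub}
\int_Ku^2\le c_K\,\fq(u),\qquad \fq(u)=\int_Y\big(|du|^2+wu^2\big),\qquad u\in C_c^\infty(Y).
\end{equation}

\begin{Lem}\label{lem:heat}
Put $E_s=0$ for $s\le0$. Let $A\subset\wt Y$ be compact, $t>0$, $j\geq0$, and $\nu_\gamma(s)=\|E_s\|_{C^j(A\times\gamma A)}$.
\begin{enumerate}
\item $E$ is smooth on $\R\times\wt Y\times\wt Y$ away from $\{0\}\times\mathrm{diagonal}$. If two such operators $B$ agree on an open set $\wt U$, then the difference of their heat kernels is smooth on $\R\times\wt U\times\wt U$.
\item There is a finite set $F\subset G$ with $\sum_{\gamma\notin F}\sup_{s\le t}\nu_\gamma(s)<\infty$.
\item If $(Y,V)$ is subcritical, then $\sum_{\gamma}\int_t^\infty\nu_\gamma(s)\,ds<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
As a distribution, $E$ satisfies
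\[
\big(2\partial_s+B_x^2+(B_y^2)^{\mathsf t}\big)E=2\,\delta_0(s)\,\delta_{\mathrm{diagonal}} .
\]
The operator on the left is parabolic, hence hypoelliptic, and this gives (1). Where the right side vanishes, a $C^j$ norm of $E$ on a compact set is bounded by its $L^1$ norm on a neighbourhood. The constant is unchanged by time translations and by $G\times G$.

Let $A'$ be a compact neighbourhood of $A$, with image $K$ in $Y$, and let $F=\{\gamma:A'\cap\gamma A'\ne\emptyset\}$. By the interior estimate and \eqref{eq:dom}, the sums in (2) and (3) are at most constant multiples of
\[
\int_0^{2t}\langle e^{-sL}1_K,1_K\rangle\,ds\quad\text{and}\quad\int_0^\infty\langle e^{-sL}1_K,1_K\rangle\,ds .
\]
The first is finite because $L$ is bounded below. For the second let $\lambda>0$ and $v=(L+\lambda)^{-1}1_K$. By \eqref{eq:sub},
\[
\langle v,1_K\rangle^2\le \vol(K)\,c_K\,\fq(v)\le\vol(K)\,c_K\,\langle v,1_K\rangle .
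\]
Thus $\langle v,1_K\rangle$ stays bounded as $\lambda\to0$.
\end{proof}

Suppose that $(Y,V)$ is subcritical. For $u\in C_c^\infty(\wt Y,S)$ the function $v(x)=(\sum_\gamma|u(\gamma x)|^2)^{1/2}$ on $Y$ satisfies $\fq(v)\le\|Bu\|^2$ by Kato's inequality. Hence
\begin{equation}\label{eq:coercive}
\|1_Ku\|^2\le c_K\|Bu\|^2 .
\end{equation}
The completion $\cW_Y$ of $C_c^\infty(\wt Y,S)$ in the norm $\|Bu\|$ is therefore a space of locally $H^1$ sections. Let $\cQ\colon L^2\to\cW_Y$ be the adjoint of the isometry $B\colon\cW_Y\to L^2$.

\begin{Lem}\label{lem:green}
Let $K\subset Y$ be compact.
\begin{enumerate}
\item $1_K\cQ$ is bounded on $L^2$, $\cQ B=1$, and $1-B\cQ$ is the orthogonal projection onto the $L^2$ solutions of $Bu=0$.
\item $\cQ f=\int_0^\infty e^{-sH}Bf\,ds$ for $f\in C_c^\infty(\wt Y,S)$.
\item If $Y$ is complete, then $B$ is essentially self-adjoint with injective closure, $B\cQ=1$, and $\cQ1_K$ is bounded on $L^2$.
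\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from the definition and \eqref{eq:coercive}. Let $\bar B$ be the closure of $B$ in $L^2$, so that $H=\bar B^*\bar B$. Then
\[
\bar B\int_0^Te^{-sH}Bf\,ds=(1-e^{-T\bar B\bar B^*})f\longrightarrow B\cQ f\qquad(T\to\infty),
\]
which is (2). If $Y$ is complete, then $\bar B$ is self-adjoint, and it is injective by \eqref{eq:coercive}. So $B\cQ=1$. For $f\in L^2(\wt K)$ we have $|\langle f,u\rangle|\le c_K^{1/2}\|f\|\,\|\bar Bu\|$ on $\dom\bar B$. Hence $f=\bar Bv$ with $\|v\|\le c_K^{1/2}\|f\|$, and $\cQ f=v$.
\end{proof}

\section{Secondary invariants at infinity}\label{sec:eta}

In this section we attach an eta integral to each subcritical extension of the end of $X$, and compare it with the extended index.

\subsection{Models at infinity}

\begin{Def}
A \emph{model} for $X$ is a subcritical pair $(Y,V)$ together with an identification of $U=X\setminus Z_0$, for some compact $Z_0\supset Z$, with an open subset of $Y$ on which $V=0$. The identification must preserve the metrics, spin structures and coverings. The model is \emph{complete} if $Y$ is complete.
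\end{Def}

Because $X$ is complete, a subset of $U$ that is closed in $X$ is also closed in $Y$. There is always the \emph{Dirichlet model} $Y=X\setminus Z$, $V=0$. It is subcritical by the Poincar\'e inequality on $X$, since $\kappa\geq0$ on $Y$ and test functions vanish on the interior of $Z$.

Fix a model. Let $Q$ be the block $S^-\to S^+$ of $\cQ$, and let $\Pi$ be the block $S^-\to S^-$ of $1-B\cQ$. The operator $\Pi$ is nonnegative, has a smooth kernel, and vanishes if the model is complete. For test sections supported in $\wt U$,
\begin{equation}\label{eq:inverse}
QD^+=1,\qquad D^+Q=1-\Pi\qquad\text{on }\wt U .
\end{equation}
For $\psi\in C_c^\infty(X,[0,1])$ equal to $1$ near $Z_0$ we extend $[D^+,\psi]$ by zero on $S^-$ and set
\begin{equation}\label{eq:eta}
\eta_g(Y,\psi)=2\lim_{t\to0}\int_t^\infty\tr_g\big(e^{-sH}B[D^+,\psi]\big)\,ds .
\end{equation}
The action of $G$ is free. So Lemma \ref{lem:heat} shows that for $g\neq e$ the integral converges absolutely on $(0,\infty)$, and that
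\begin{equation}\label{eq:l1}
\sum_{\cl g\ne\cl e}|\eta_g(Y,\psi)|<\infty .
\end{equation}
For the Dirichlet model \eqref{eq:eta} is \eqref{eq:dirichlet}.

\subsection{The extended index}\label{ss:extended}

Following Carron \cite{Carron}, let $\cW$ be the completion of $C_c^\infty(\wt X,S^+)$ in the norm
\[
\|u\|_\cW^2=\|D^+u\|^2+\|1_Zu\|^2 .
\]
By the Lichnerowicz formula this norm controls $\|\nabla u\|$. By the Poincar\'e inequality it then controls $\|1_Ku\|$ for every compact $K$. Thus $\cW$ is a Hilbert $G$-module of locally $H^1$ sections, and it contains $\dom D^+$. Let $P_0$ be the orthogonal projection of $\cW$ onto $\ker D^+$. Let $P_1$ be the projection onto the cokernel of $D^+\colon\cW\to L^2$, which is the $L^2$ kernel of $D^-$.

\begin{Thm}\label{thm:extended}
The projections $P_0$ and $P_1$ are $G$-trace class. If $\cl g$ is finite, then for every model and every $\psi$ the limit \eqref{eq:eta} exists, and
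\begin{equation}\label{eq:extended}
\tr_g(P_0)-\tr_g(P_1)=\delta_{g,e}\int_X\psi\,\hat A(X)-\tfrac12\eta_g(Y,\psi)-\tr_g\big((1-\psi)\Pi\big).
\end{equation}
The last term tends to zero as $\psi\to1$.
\end{Thm}

The proof rests on three lemmas. Choose $\varphi_1\in C_c^\infty(X)$ equal to $1$ near $\supp\psi$. Choose $\varphi_2\in C^\infty(X)$ vanishing near $Z_0$ and equal to $1$ near $\supp(1-\psi)$. For $t>0$ put
\begin{equation}\label{eq:R}
Q_t=\int_0^te^{-sD^-D^+}D^-\,ds,\qquad R=\varphi_1Q_t\psi+\varphi_2Q(1-\psi).
\end{equation}
By \eqref{eq:coercive}, $R\colon L^2\to\cW$ is bounded. Let $S_0=1-RD^+$ and $S_1=1-D^+R$. From \eqref{eq:inverse} and $Q_tD^+=1-e^{-tD^-D^+}$, $D^+Q_t=1-e^{-tD^+D^-}$, we get
\begin{align}
S_0&=\varphi_1e^{-tD^-D^+}\psi+(\varphi_1Q_t-\varphi_2Q)[D^+,\psi],\label{eq:S0}\\
S_1&=S_1'+\varphi_2\Pi(1-\psi),\notag\\
S_1'&=\varphi_1e^{-tD^+D^-}\psi-[D^+,\varphi_1]Q_t\psi-[D^+,\varphi_2]Q(1-\psi).\label{eq:S1}
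\end{align}

\begin{Lem}\label{lem:local}
The kernels of $S_0$ and $S_1'$ are summable. For every $g\in G$, as $t\to0$,
\[
\tr_g(S_0)-\tr_g(S_1')=\delta_{g,e}\int_X\psi\,\hat A(X)-\int_t^\infty\tr_g\big(e^{-sH}B[D^+,\psi]\big)\,ds+o(1).
\]
\end{Lem}

\begin{proof}
We apply Lemma \ref{lem:heat} to the model, and its parts (1) and (2) to $D$ itself. The kernels of $Q_t$ and $Q$ are smooth off the diagonal. On $\wt U\times\wt U$ the kernel of $Q_t-Q$ is a block of
\begin{equation}\label{eq:diff}
\int_0^t\big(e^{-sD^2}D-e^{-sH}B\big)\,ds-\int_t^\infty e^{-sH}B\,ds ,
\end{equation}
which is smooth. Now $\varphi_1=\varphi_2=1$ near $\supp d\psi$, and in the last two terms of \eqref{eq:S1} the cutoffs have disjoint supports. Hence $S_0$ and $S_1'$ are smooth. Parts (2) and (3) of Lemma \ref{lem:heat} make them summable.

The cutoffs are invariant, so the last two terms of \eqref{eq:S1} vanish at all points $(x,hx)$. Therefore
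\[
\tr_g(S_0)-\tr_g(S_1')=\tr_g\big(\sigma\psi e^{-tD^2}\big)+\tr_g\big((Q_t-Q)[D^+,\psi]\big).
\]
In the first term, the sum over $h\ne e$ tends to zero by Lemma \ref{lem:heat} and dominated convergence. The summand $h=e$ tends to $\int\psi\hat A(X)$ by the local index theorem \cite{BGV}. In the second term, the first integral of \eqref{eq:diff} contributes $O(t)$.
\end{proof}

\begin{Lem}\label{lem:S0}
The operator $S_0$ is $G$-trace class on $\cW$. For finite $\cl g$ its trace $\tr_g(S_0)$ is given by \eqref{eq:trace}.
\end{Lem}

\begin{proof}
Choose $\chi\in C_c^\infty(X)$ equal to $1$ near $\supp\varphi_1$, and put $\zeta=1-\chi$. Formula \eqref{eq:S0} defines a bounded map $L^2\to\cW$. We show that this map is $G$-trace class. For $\chi S_0$ this holds because $\chi S_0$ and $D^+\chi S_0$ lie in $\cA$.

Let $f\in L^2$, $f'=[D^+,\psi]f$ and $u=\cQ f'$. Then $\zeta S_0f$ is the $S^+$ component of $-\zeta u$. Since $\cQ$ is the adjoint of $B$ and $\zeta$ vanishes near $\supp f'$,
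\[
\|B(\zeta u)\|^2-\|c(d\zeta)u\|^2=\operatorname{Re}\langle Bu,B(\zeta^2u)\rangle=\operatorname{Re}\langle f',B(\zeta^2u)\rangle=0 .
\]
Thus $\|\zeta S_0f\|_\cW\le\|Tf\|$ with $T=c(d\zeta)\cQ[D^+,\psi]$. Lemma \ref{lem:heat} gives $T\in\cA$, and $\zeta S_0$ factors through $T$.

On $\cW$ the operator $S_0$ is the composite of $\chi\colon\cW\to L^2$ with the map just considered. So it is $G$-trace class, with the same traces as $\chi S_0\in\cA$.
\end{proof}

\begin{Lem}\label{lem:calderon}
The operators $P_0$, $P_1$ and $S_1$ are $G$-trace class. For finite $\cl g$,
\[
\tr_g(P_0)-\tr_g(P_1)=\tr_g(S_0)-\tr_g(S_1).
\]
\end{Lem}

\begin{proof}
Let $D^+=J|D^+|$ be the polar decomposition of $D^+\colon\cW\to L^2$. Let $P$ be the spectral projection of $|D^+|$ for $[0,\varepsilon]$, where $\varepsilon\|R\|<1$. Then $P-PS_0P=PRD^+P$ has norm less than one. So $PS_0P$ is invertible on the range of $P$, and $P$ and $P_0$ are $G$-trace class.

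Interchanging $S^+$ and $S^-$, we see that the extended kernel of $D^-$ has finite $G$-dimension. The $L^2$ kernel injects into it, so $P_1$ is $G$-trace class.

Put $R_0=|D^+|^{-1}(1-P)J^*$ and $P'=P_1+JPJ^*$. Then $R_0D^+=1-P$, $D^+R_0=1-P'$ and $\tr_g(P)-\tr_g(P')=\tr_g(P_0)-\tr_g(P_1)$. The difference $R-R_0=RP'-S_0R_0$ is $G$-trace class. The lemma now follows from
\[
S_0=P-(R-R_0)D^+,\qquad S_1=P'-D^+(R-R_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:extended} and \ref{thm:A}]
The operator $S_1$ is $G$-trace class with a smooth kernel. Its trace is therefore the limit of the integrals \eqref{eq:trace} over an exhaustion of $X$. Taking $g=e$ and using $\Pi\ge0$, we find that
\[
\int_\cF(1-\psi)\tr\Pi(x,x)\,dx<\infty .
\]
By the Cauchy--Schwarz inequality, $|\tr\Pi(x,hx)|\le\tr\Pi(x,x)$. So for finite $\cl g$ the term $\tr_g((1-\psi)\Pi)$ converges absolutely, and it tends to zero as $\psi\to1$. Moreover $\tr_g(S_1)=\tr_g(S_1')+\tr_g((1-\psi)\Pi)$. Lemmas \ref{lem:local}, \ref{lem:S0} and \ref{lem:calderon} give \eqref{eq:extended} as $t\to0$. Theorem \ref{thm:A} is the case of the Dirichlet model, together with \eqref{eq:l1}.
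\end{proof}

These arguments apply without change to the twisted operator $D_\pi$ on $X$ and the trivial group. Write $I(\pi)$ for the extended index of $D_\pi$, and $\Pi_\pi$ for the twisted version of $\Pi$. The formula for the twisted heat kernel gives
\begin{equation}\label{eq:twisted}
I(\pi)=\dim\pi\int_X\psi\,\hat A(X)-\tfrac12\sum_{\cl g}\tr\pi(g)\,\eta_g(Y,\psi)-\Tr\big((1-\psi)\Pi_\pi\big).
\end{equation}

\section{The higher index without a spectral gap}\label{sec:higher}

In this section we show that a complete model yields a class in $K_0(\ell^1G)$, and then construct complete models.

\subsection{Higher index}

\begin{Def}
An \emph{$\ell^1$-parametrix} is an operator $R\colon C_c^\infty(\wt X,S^-)\to C^\infty(\wt X,S^+)$ with the following properties.
\begin{enumerate}
\item For every compact $K\subset X$, the operators $R1_K$ and $1_KR$ extend to bounded operators on $L^2$, and $1_KR1_K\in\cM$.
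\item The remainders $S_0=1-RD^+$ and $S_1=1-D^+R$ have summable kernels and are bounded on $L^2$. For some compact $K$ they satisfy $S_0=S_01_K$ and $S_1=1_KS_1$.
\end{enumerate}
\end{Def}

For a complete model we have $\Pi=0$, and \eqref{eq:R} is an $\ell^1$-parametrix by Lemmas \ref{lem:heat}, \ref{lem:green} and \ref{lem:local}.

Let $R$ be any $\ell^1$-parametrix. Since $X$ is complete, the minimal and maximal domains of $D^+$ coincide. Hence $R$ maps every cocompactly supported $f\in L^2$ into $\dom D^+$, with $D^+Rf=f-S_1f$. Also $RD^+u=u-S_0u$ for all $u\in\dom D^+$. The operator $\Theta=S_1D^+=D^+S_0$ has a summable kernel supported in $\wt K\times\wt K$, and $S_0$ maps $L^2$ into $\dom D^+$. It follows that, on cocompactly supported sections,
\[
S_0R=RS_1,\qquad R\Theta=S_0-S_0^2,\qquad\Theta R=S_1-S_1^2,\qquad\Theta S_0=S_1\Theta .
\]
Choose $\chi\in C_c^\infty(X)$ equal to $1$ on $K$, and put $a=\chi S_0$, $b=S_1\chi$, $R_\chi=\chi R\chi$. Then $a,b,\Theta\in\cA$ and $R_\chi\in\cM$. Since $S_0\chi=S_0$, $\chi S_1=S_1$ and $\chi\Theta=\Theta\chi=\Theta$, we have
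\begin{equation}\label{eq:relations}
aR_\chi=R_\chi b,\qquad R_\chi\Theta=a-a^2,\qquad\Theta R_\chi=b-b^2,\qquad\Theta a=b\Theta .
\end{equation}
These relations show that
\[
p(R,\chi)=\begin{bmatrix}a^2&(a+a^2)R_\chi\\ \Theta&1-b^2\end{bmatrix}
\]
is an idempotent over the unitization of $\cA$.

\begin{Def}
The \emph{higher index} of $D$ is
\[
\ind_G(D)=[p(R,\chi)]-\left[\begin{bmatrix}0&0\\0&1\end{bmatrix}\right]\in K_0(\cA)=K_0(\ell^1G).
\]
\end{Def}

The $\ell^1$-parametrices form a convex set, as do the admissible $\chi$ for a given $R$. Linear homotopies therefore show that the class does not depend on any choice.

\subsection{Formula for the delocalized eta invariant at infinity}

\begin{Thm}\label{thm:complete}
Suppose that $X$ has a complete model. Then for every complete model, every $\psi$ and every $g\in G$,
\[
\tr_g(\ind_G(D))=\delta_{g,e}\int_X\psi\,\hat A(X)-\tfrac12\eta_g(Y,\psi).
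\]
For $g\ne e$ the number $\eta_{g,\infty}(D):=\eta_g(Y,\psi)$ is independent of the complete model and of $\psi$. Assertions (1) and (2) of Theorem \ref{thm:B} hold.
\end{Thm}

\begin{proof}
By \eqref{eq:relations}, $\tr_g(a-a^2)=\tr_g(R_\chi\Theta)=\tr_g(\Theta R_\chi)=\tr_g(b-b^2)$. Hence
\[
\tr_g(\ind_G(D))=\tr_g(a^2)-\tr_g(b^2)=\tr_g(S_0)-\tr_g(S_1).
\]
Apply this to \eqref{eq:R} and let $t\to0$ in Lemma \ref{lem:local}. This proves the formula, and with it the independence.

Two manifolds that agree near infinity have the same models, after enlarging $Z_0$. So they have the same $\eta_{g,\infty}$. The rest of (1) follows from \eqref{eq:extended} with $\Pi=0$ and from \eqref{eq:l1}.

For (2), we have $\pi_*\ind_G(D)=\sum_{\cl g}\tr\pi(g)\tr_g(\ind_G(D))$. This equals $I(\pi)$ by \eqref{eq:twisted}, since $\Pi_\pi=0$. An extended solution of $D_\pi^+u=0$ satisfies $u=S_0u=S_01_Ku$ for the twisted remainder $S_0$, which is bounded on $L^2$. Thus $u\in L^2$, and $I(\pi)$ is the $L^2$ index.
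\end{proof}

\begin{Rem}
Suppose that the end is a cylinder over a closed manifold $N$ of positive scalar curvature, with $D^+=\partial_x-A$ and $x$ increasing towards infinity. Then $Y=N\times\R$, $V=0$ is a complete model. The heat kernel of $\R$ equals $(4\pi s)^{-1/2}$ on the diagonal, its derivative vanishes there, and $\int\psi'\,dx=-1$. Hence
\[
\eta_{g,\infty}(D)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\tr_g\big(Ae^{-sA^2}\big)\,ds ,
\]
which is Lott's invariant. In the Dirichlet model $\Pi$ has the kernel $2A\,1_{A>0}\,e^{-(x+x')A}$, so the last term of \eqref{eq:extended} cannot be omitted.
\end{Rem}

\subsection{Construction of complete models}

\begin{Prop}\label{prop:models}
The manifold $X$ has a complete model in each of the following cases.
\begin{enumerate}
\item The hypothesis of Theorem \ref{thm:B} holds.
\item There is $\alpha>\frac14$ such that $\int(|du|^2+\frac14\kappa u^2)\ge\alpha\int r^{-2}u^2$ for all test functions $u$ supported outside some compact set.
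\end{enumerate}
\end{Prop}

Case (2) includes asymptotically conical ends with $\kappa\ge0$ and $n\ge4$, whose Hardy constant is $(n-2)^2/4$. Both cases use the following lemma, in which $Z$ may be any nonempty compact set.

\begin{Lem}\label{lem:riccati}
Let $q\ge0$ be continuous on $[0,\infty)$, and suppose that $y''+qy=0$ has no solution positive on $[0,\infty)$. Let $M>0$. Then there are smooth compactly supported functions $\mu,q_1\ge0$ on $[0,\infty)$, and a smooth proper function $\rho\colon X\to[0,\infty)$ vanishing on $Z$, such that
\[
\mu(0)=M,\qquad\mu'=-\mu^2-q_1,\qquad|d\rho|\le1,\qquad q_1(\rho)\le q(r).
\]
\end{Lem}

\begin{proof}
All solutions below have $y(0)=1$ and $y'(0)=M$. The solution for $q$ has a zero, so $y'(T)<0$ for some $T$. Choose $\delta>0$ and a smooth $q_0\geq0$ supported in $[0,T]$, with $q_0(t)\le q(t')$ whenever $|t-t'|\le\delta$. We can take $q_0$ so close to $q$ in $L^1[0,T]$ that its solution still has $y'(T)<0$.

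Let $\lambda\in(0,1]$ be the least number such that the solution $y$ for $q_1=\lambda q_0$ has a critical point in $[0,T]$. By minimality, $y'\ge0$ on $[0,T]$. So $y$ is positive and concave there, and $y'(T)=0$. Thus $y$ is constant on $[T,\infty)$, and $\mu=y'/y$ has the required properties.

By \cite{GW}, $r$ is uniformly approximated by smooth functions with Lipschitz constants arbitrarily close to $1$. Rescale such a function and compose it with a smoothing of $t\mapsto\max(t-\varepsilon,0)$, for small $\varepsilon$. This gives a proper $\rho\geq0$ that vanishes on $Z$, with $|d\rho|\le1$, and with $|\rho-r|\le\delta$ wherever $\rho\le T$. Then $q_1(\rho)\le q(r)$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
(1) Let $m$ be the metric of $X$. For $\phi,W\in C_c^\infty(X)$ consider $Y=(X,e^{2\phi}m)$ and $V=e^{-\phi}W$. With all norms taken in $m$,
\[
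e^{2\phi}w=\frac\kappa4+\frac{n-1}2\Delta\phi-\frac{(n-1)(n-2)}4|d\phi|^2+W^2-|dW-Wd\phi| .
\]
Substitute $v=e^{(n-2)\phi/2}u$ in $\fq(u)$, and integrate the term $v^2\Delta\phi$ by parts. The terms with derivatives of $v$ become $|dv|^2+v\langle dv,d\phi\rangle$. Completing the square gives
\begin{equation}\label{eq:conformal}
\fq(u)=\int_X\Big(\big|dv+\tfrac12v\,d\phi\big|^2+w_0v^2\Big)\,d\vol_m,
\end{equation}
where
\[
w_0=\frac\kappa4+W^2-\frac{n-1}4|d\phi|^2-|dW-Wd\phi| .
\]
Apply Lemma \ref{lem:riccati} to $q=\frac n{4(n-1)}k$, and set
\[
W=\frac{n-1}n\,\mu(\rho),\qquad\phi=\frac2n\int_\rho^\infty\mu(t)\,dt .
\]
Both have compact support. We have $d\phi=-\frac2n\mu\,d\rho$ and
\[
dW-Wd\phi=-\frac{n-1}n\Big(q_1+\frac{n-2}n\mu^2\Big)d\rho .
\]
Since $|d\rho|\le1$,
\[
w_0\ge\frac\kappa4-\frac{n-1}nq_1(\rho)+\frac{(n-1)^2-(n-1)-(n-1)(n-2)}{n^2}\,\mu^2 .
\]
The coefficient of $\mu^2$ is zero, so $w_0\ge\frac14(\kappa-k(r))\ge0$ on $X\setminus Z$. On $Z$ we have $d\rho=0$. There $w_0=\frac\kappa4+(\frac{n-1}nM)^2$, which is positive for large $M$.

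With $f=e^{\phi/2}v$, formula \eqref{eq:conformal} reads $\fq(u)=\int e^{-\phi}(|df|^2+w_0f^2)$. The Poincar\'e inequality on connected compact domains now gives \eqref{eq:sub}.

(2) Take a partition of unity $\chi_1^2+\chi_2^2=1$, with $\chi_1$ compactly supported and equal to $1$ on a large compact set. The hypothesis, applied to $\chi_2u$, gives
\[
\int\Big(|du|^2+\frac\kappa4u^2\Big)\ge\int w_1u^2\qquad\text{for all }u\in C_c^\infty(X),
\]
where $w_1=\frac\kappa4\chi_1^2+\alpha r^{-2}\chi_2^2-|d\chi_1|^2-|d\chi_2|^2$. Choose $r_1$ so that $w_1=\alpha r^{-2}$ for $r\ge r_1$. Apply Lemma \ref{lem:riccati} to the compact set $\{r\le r_1\}$ and to $q(t)=\alpha'(t+r_1)^{-2}$, where $\frac14<\alpha'<\alpha$. For large $M$ the function $V=\mu(\rho)$ satisfies $w_1+V^2-|dV|>0$ everywhere. So $(X,V)$ is subcritical.
\end{proof}

\subsection{Uniformly positive scalar curvature}

\begin{proof}[Proof of Theorem \ref{thm:B}]
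Everything except (3) follows from Theorem \ref{thm:complete} and Proposition \ref{prop:models}. Assume that $\kappa\ge h_0>0$ on $X\setminus Z$, and use the conformal model constructed above. Outside a compact set $w\ge h_0/4$. Together with \eqref{eq:sub} this gives $L\ge\varepsilon>0$, and so $B$ is invertible.

We first compare the index classes. Recall the following from \cite{Roe} and \cite[Subsection 3.1]{CLWY}. Let $\beta$ be a smooth odd function, positive on $(0,\infty)$, such that $f=1-\beta^2$ is compactly supported in $(-\sqrt{h_0}/2,\sqrt{h_0}/2)$. Then $f(D)$ lies in the ideal $\mathcal J=C^*(\wt X,\wt Z)^G$ of the Roe algebra. The usual higher index is the class in $K_0(\mathcal J)=K_0(C_r^*G)$ of the Fredholm operator $\beta(D)$ relative to $\mathcal J$.

The operators $Q_t$ and $Q$ are blocks of $C_0$ functions of $D$ and $B$. So $R$ lies in the Roe algebra, and $S_0,S_1,\Theta\in\mathcal J$. We perform three linear homotopies of idempotents over the unitization of $\mathcal J$, each preserving \eqref{eq:relations}. First deform $\chi$ to $1$. Next deform $R$ to the block of $(\beta^2/x)(D)$. The entries of the resulting idempotent are blocks of
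\[
f^2,\qquad(f+f^2)\beta^2/x,\qquad fx,\qquad1-f^2,
\]
evaluated at $D$. Finally replace $x$ in these entries by $(1-\tau)x+\tau\beta(x)$. At $\tau=1$ we reach the standard idempotent for the index of $\beta(D)$.

We now compare the eta integrals. Let $Q_c$ be the operator $Q$ of the Dirichlet model. Fix $\varphi_2$, and let $\psi\to1$. For a test section $f$ supported where $\varphi_2=1$ we have $D^+(\varphi_2Qf)=f+[D^+,\varphi_2]Qf$. Applying $Q_c$ gives
\[
Q-Q_c=Q_c[D^+,\varphi_2]Q
\]
near $\supp d\psi$ in both variables. Let $K\subset U$ be a compact neighbourhood of $\supp d\varphi_2$. The kernels of $Q$ and $Q_c$ are first derivatives of the Green kernels $\int_0^\infty E_s\,ds$ of the two models, taken in the variable that lies over $\supp d\varphi_2$. Interior elliptic estimates in that variable, with \eqref{eq:dom}, give for $x$ outside a compact set
\[
\sum_\gamma|(Q-Q_c)(x,\gamma x)|\le \mathrm{const}\cdot(L_c^{-1}1_K)(x)\,(L^{-1}1_K)(x).
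\]
Here $L_c\ge h_0/4$ is the scalar operator of the Dirichlet model. Both factors are square integrable. Since $|d\psi|\le1$ and $\supp d\psi$ leaves every compact set,
\[
\eta_{g,\infty}(D)-\eta_g(\psi)=2\tr_g\big((Q-Q_c)[D^+,\psi]\big)\longrightarrow0 .\qedhere
\]
\end{proof}

When $\cl g$ has polynomial growth, our $\tr_g$ agrees with the pairing on $K_0(C_r^*G)$ used in \cite{CLWY}. Indeed, every idempotent over $\ell^1G$ is equivalent to one obtained by holomorphic functional calculus from a matrix over $\C G$. That idempotent also lies over the smooth subalgebra used there, and both traces are the same sum of coefficients.

\begin{Rem}
The preprint \cite{Bass} proves that the traces $\tr_g$ of an idempotent matrix over $\ell^1G$ vanish outside finitely many conjugacy classes of elements of finite order. Granting that result, which we use nowhere else, $\eta_{g,\infty}(D)=0$ in Theorem \ref{thm:B} for every $g$ of infinite order.
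\end{Rem}

\section{Ends with flat cross-section}\label{sec:flat}

In this section we prove Theorem \ref{thm:C}. Let $n\ge4$ be even, and give the flat torus $F=\R^{n-2}/\Z^{n-2}$ its trivial spin structure. The map $-1$ lifts to the element $e_1\cdots e_{n-2}$ of the spin group. Let $N\to S^1$ be the resulting flat spin mapping torus. Let $A_\theta$ be its Dirac operator, twisted by the character $j\mapsto e^{ij\theta}$ of $\pi_1S^1=\Z$.

\begin{Lem}\label{lem:flow}
The operator $A_\theta$ is invertible except at two antipodal values of $\theta\in\R/2\pi\Z$. At each of them $2^{n/2-2}$ eigenvalues cross zero, all in the same direction.
\end{Lem}

\begin{proof}
On $F\times\R$ the Dirac operator is $D_F+\sigma_F\frac1i\partial_t$, with square $D_F^2-\partial_t^2$. So only $\ker D_F$ contributes eigenvalues near zero. This kernel consists of the constant spinors $\Sigma^+\oplus\Sigma^-$, where $\dim\Sigma^\pm=2^{n/2-2}$. The element $e_1\cdots e_{n-2}$ acts on $\Sigma^+$ and $\Sigma^-$ by opposite scalars of modulus one. Up to an overall sign, the eigenvalues on $\Sigma^\pm$ are therefore $\pm(\theta+\theta_\pm+2\pi l)$, $l\in\Z$, with $\theta_-=\theta_++\pi$.
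\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $N$ is flat and $\dim N>1$, all rational characteristic numbers of $N\to S^1$ vanish. Hence $d$ copies of $N\to S^1$, for some $d\geq1$, bound a compact spin manifold $Z\to S^1$. After surgery on points and circles, $Z$ is connected and $\pi_1Z\to\Z$ is an isomorphism.

Let $y>0$ solve \eqref{eq:ode} on $[0,\infty)$, and put $f=y^{2/n}$. Attach to $Z$ the ends $[0,\infty)\times N$ with the metric $dr^2+f(r)^2m_N$, and extend this metric smoothly over $Z$. The resulting manifold $X$ is complete, $r$ is the distance to $Z$, and on the ends
\[
\kappa=-2(n-1)\frac{f''}f-(n-1)(n-2)\frac{f'^2}{f^2}=-\frac{4(n-1)}n\,\frac{y''}y=k(r).
\]

The function $y$ is positive and concave, so $y(0)\le y\le \mathrm{const}\cdot(1+r)$. Put $x=\int_0^rf^{-1}$. As $n\ge4$, both $r$ and $f$ grow at most polynomially in $x$. Extend $f$ positively over $Z$, and write the metric as $f^2m_0$. Then $m_0=dx^2+m_N$ on the ends. Harmonic spinors on $X$ are the sections $u=f^{-(n-1)/2}u_0$ with $u_0$ harmonic for $m_0$.

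If $u$ is an extended solution, then $\nabla u\in L^2$, and hence $\|u(r,\cdot)\|_{L^2(N,m_N)}=O(r^{1/2})$. So $u_0$ grows at most polynomially in $x$. When $A_\theta$ is invertible, separation of variables then shows that $u_0$ decays exponentially. Conversely, exponential decay of $u_0$ implies $u\in L^2$. For such $\theta$, the extended index $I(\theta)$ and the $L^2$ index of $D_\theta$ therefore both equal the index on the manifold with cylindrical ends. By \cite{APS} this is
\[
I(\theta)=\int\hat A(m_0)-\frac d2\,\eta(A_\theta).
\]
By Lemma \ref{lem:flow}, $I$ takes two different constant values on two complementary open half circles.

Apply \eqref{eq:twisted} to the Dirichlet model, along an increasing sequence $\psi\to1$. The last term is nonnegative and decreases to zero for each $\theta$. It is essentially bounded, because $I$ is a step function and the other terms are continuous in $\theta$ by \eqref{eq:l1}. Taking Fourier coefficients and using dominated convergence, we obtain
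\[
\eta_{g,\infty}(D)=-\frac1\pi\int_0^{2\pi}e^{-ig\theta}I(\theta)\,d\theta\qquad(g\in\Z\setminus\{0\}).
\]
This is nonzero for every odd $g$.

On the other hand, $K_0(\ell^1\Z)=K_0(C_r^*\Z)$ is generated by the unit. So $\tr_g$ vanishes on it for $g\ne0$, and the image of any class under the character $e^{ij\theta}$ is independent of $\theta$. No class can satisfy either of the two assertions.
\end{proof}

\end{document}
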